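\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Quantum boomerang effect in systems without parity, time reversal or $PT$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disorder-averaged center of mass of a wave packet launched into an Anderson insulator comes back to its starting point. Existing derivations of this quantum boomerang effect need a symmetry that reverses the position and preserves both the disorder ensemble and the initial state. We show for lattice models that statistical homogeneity can take its place. Every localized system with homogeneous on-site disorder has moving packets that return exactly. In one dimension with two channels, packets return up to a fraction of the localization length that is at most proportional to the disorder amplitude, whatever the disorder statistics. With more channels at nonresonant energies, weak Gaussian disorder generates the missing symmetry by itself. Solvable examples show that the two-channel bound is optimal.
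\end{abstract}

\maketitle

\paragraph*{Introduction--}
Interference can stop a wave from spreading in a random medium. This is Anderson localization (AL)~\cite{Anderson}, which has been imaged directly with matter waves~\cite{Billy,Roati}. One of its dynamical signatures is the quantum boomerang effect (QBE)~\cite{Prat,Tessieri}: the averaged center of mass (CoM) of a moving packet advances by about a mean free path $\ell$, and then comes back. The effect has been observed with kicked atoms~\cite{Sajjad} and with light~\cite{Hou}.

The return has so far been derived from symmetry. The first argument used time reversal invariance (TRI) in a statistically reflection-symmetric potential~\cite{Prat}. Janarek, Gr\'emaud, Zakrzewski and Delande~\cite{JGZD} showed that TRI can be dropped. It is enough that some unitary or antiunitary $U$, for instance parity times time reversal ($PT$), (i) reverses $x$, (ii) preserves the clean Hamiltonian, (iii) preserves the distribution of the disorder, and (iv) preserves the initial state. Noronha and Macr\`i~\cite{NM} required only invariance of the full ensemble in place of (ii) and (iii), allowed a phase in (iv), and asked whether the conditions can be weakened further. Later studies of non-Hermitian~\cite{NLM} and spin-orbit coupled systems~\cite{JCD,DF} retain a symmetry of this kind.

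Here we first weaken condition (iv), and remove it for spinless particles. We then establish the QBE in systems for which no $U$ exists.

\paragraph*{The model--}
We consider a particle with $N$ internal states on $\mathbb Z^d$, with $\hbar=1$ and $H=H_0+V$. The clean part has finite range and Bloch matrix $H_0(k)$. The disorder $V$ has finite range $r$, bounded hopping terms, and on-site terms with finite moments. It is \emph{homogeneous}: its distribution is invariant under lattice translations. It may be correlated, spin dependent and left-right asymmetric. We write $x$ for one coordinate, $v=i[H,x]$, $v_0=i[H_0,x]$ and $B(t)=e^{iHt}Be^{-iHt}$.

A useful example is the chain
\begin{equation}\label{model}
\begin{split}
H_0(k)={}&-2J\cos k+\Big(\gamma\sin k+\frac\delta2\Big)\sigma_z\\
&+\frac\Omega2\sigma_x+\beta\cos k\,\sigma_y
\end{split}
\end{equation}
in a spin-independent potential. For $\beta=0$ it is the lattice form of the model of Ref.~\cite{JGZD}. Its hopping matrix $w=-J+(\beta\sigma_y+i\gamma\sigma_z)/2$ obeys $[w,w^\dagger]=\beta\gamma\sigma_x$. Hence, at every site of every realization,
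\begin{equation}
\tr\big[H_{xx}(H_{x,x-1}H_{x-1,x}-H_{x,x+1}H_{x+1,x})\big]=\beta\gamma\Omega .
\end{equation}
Any $U$ with $UxU^{-1}=-x$ is a reflection combined with site-dependent spin rotations and possibly complex conjugation. It reverses the sign of this trace. For $\beta\gamma\Omega\ne0$, the conditions of Refs.~\cite{JGZD,NM} therefore fail for every $U$.

We use the trace per site of Ref.~\cite{BES},
\begin{equation}
\Tr B=\sum_{\sigma=1}^N\overline{\bra{0\sigma}B\ket{0\sigma}},\qquad \|B\|_2^2=\Tr B^\dagger B,
\end{equation}
where the bar is the disorder average. It applies to covariant operators, those that are translated when the disorder is translated. Homogeneity makes it cyclic. The operator norm is written $\|B\|$, and $W=\|V\|_2$ is the disorder amplitude.

By AL we mean that the mean square displacement $\|x(t)-x\|_2^2$ is bounded in time. There is then a covariant Hermitian operator $Y$, with zero time average, such that~\cite{supple}
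\begin{equation}\label{Y}
x(t)-x=\int_0^t v(t')\,dt'=Y(t)-Y .
\end{equation}
In the eigenbasis of $H$, $Y$ is $x$ with its diagonal elements removed. Thus $\xi=\|Y\|_2$ measures the root mean square size of the eigenstates, and we call it the localization length.

The initial state is independent of the disorder and has finite spatial variance. Its momentum distribution is the matrix $g(k)=\hat\psi_0(k)\hat\psi_0(k)^\dagger$, or a sum of such terms for a mixed state. We assume that $g$ is bounded. Let $X(t)$ be the averaged displacement of the CoM, and $X_\infty$ its long-time average. This is the diagonal-ensemble value used in Refs.~\cite{Prat,JGZD,NM}, and it equals the limit of $X(t)$ when that exists.

\paragraph*{Condition for QBE--}
The disorder average of $x(t)-x$ commutes with translations, so it is a matrix function of $k$. Consequently $X(t)=\Tr[g\,(x(t)-x)]$, and
\begin{equation}\label{D}
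X_\infty=-\Tr(gY)=\int\frac{d^dk}{(2\pi)^d}\,\tr[g(k)D(k)],
\end{equation}
where $D=-\overline Y$ is Hermitian. \emph{A packet returns if and only if its momentum distribution is orthogonal to $D$.} No other property of the packet matters.

Suppose first that the ensemble is invariant under spinless $PT$, which acts as $\hat\psi(k)\to\hat\psi(k)^*$. It reverses $x$, hence also $Y$, and so
\begin{equation}\label{PT}
D(k)^*=-D(k).
\end{equation}
For $N=1$ this gives $D=0$: \emph{every initial state returns}, however skewed or chirped. For model~(\ref{model}) with $\beta=0$ and a statistically reflection-symmetric potential, $D(k)$ is proportional to $\sigma_y$. Any envelope times a real spinor returns, and so does any superposition of states from one band.

From now on we assume only homogeneity and AL. Write $B\circ B'=(BB'+B'B)/2$. For bounded real functions $F,G$ and any bounded translation-invariant $A$,
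\begin{subequations}\label{ids}
\begin{align}
\Tr[F(H)\,Y]&=0,\label{ida}\\
\Tr[(G(H)\circ v)\,Y]&=0,\label{idb}\\
\Tr(i[H,A]\,Y)&=-\Tr(Av).\label{idc}
\end{align}
\end{subequations}
The first identity holds because $F(H)$ is conserved and $Y(t)$ averages to zero. For the second, consider the velocity correlation of Kubo theory~\cite{Kubo,BES},
\begin{equation}\label{CG}
\Tr[(G(H)\circ v)\,v(t)]=\Tr[G(H)\,(v\circ v(t))].
\end{equation}
Shifting both times by $-t$ shows that it is even in $t$. Its integral, $\Tr[(G(H)\circ v)(Y(t)-Y)]$, is therefore odd. The averages of this integral over positive and over negative times both equal $-\Tr[(G(H)\circ v)Y]$, which must then vanish. The third identity is the derivative at $t=0$ of $\Tr[A(-t)Y]=\Tr[AY(t)]$.

For on-site disorder, $v=v_0$ is not random. Choose $u>\|v_0\|$ and
\begin{equation}\label{exact}
g(k)=\frac1N\Big(1+\frac{v_0(k)}{u}\Big).
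\end{equation}
The columns of $g(k)^{1/2}$ define a mixture of $N$ exponentially localized packets with this distribution. Its initial velocity is $\|v_0\|_2^2/(Nu)$, which is positive whenever there is hopping along $x$. Equations~(\ref{ida}) and (\ref{idb}) with $F=G=1$ give $X_\infty=0$. \emph{Every localized system with homogeneous on-site disorder thus has an exact boomerang, in any dimension and at any disorder strength.}

\paragraph*{Two channels--}
We turn to general packets in $d=1$. A channel at energy $E$ is an eigenstate of $H_0$ with that energy. Suppose that throughout a closed interval $I$ there are exactly two channels, with momenta $k_+\neq k_-$ and velocities $v_+>0>v_-$. This is the 2-state scenario of Ref.~\cite{JGZD}. Let the packet be built from these states, with populations $g_\pm(E)$ that are Lipschitz and vanish at the ends of $I$. Define
\begin{equation}
F=\frac{v_+g_--v_-g_+}{v_+-v_-},\qquad G=\frac{g_+-g_-}{v_+-v_-}
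\end{equation}
on $I$, and zero elsewhere. Both functions are Lipschitz, and $g_\pm=F+Gv_\pm$. The matrix $g-F(H_0)-G(H_0)\circ v_0$ therefore has only interband elements. They vanish unless one of the two energies lies in $I$, where the band splitting is bounded below. Dividing them by the splitting gives a bounded $A(k)$ with
\begin{equation}\label{dec}
g=F(H_0)+G(H_0)\circ v_0+i[H_0,A].
\end{equation}

Now replace $H_0,v_0$ by $H,v$ on the right-hand side. This changes it by
\begin{equation}
\begin{split}
R={}&F(H)-F(H_0)+[G(H)-G(H_0)]\circ v_0\\
&+G(H)\circ(v-v_0)+i[V,A].
\end{split}
\end{equation}
We have $\|v-v_0\|_2\le rW$ and, with $\Lip F$ the Lipschitz constant~\cite{supple},
\begin{equation}\label{lip}
\|F(H)-F(H_0)\|_2\le W\Lip F .
\end{equation}
Hence $\|R\|_2\le C_1W$, where
\begin{equation*}
C_1=\Lip F+\|v_0\|\Lip G+r\sup|G|+2\|A\|.
\end{equation*}
Equations~(\ref{D}) and (\ref{ids}) give $X_\infty=\Tr(Av)+\Tr(RY)$. By the Cauchy--Schwarz inequality,
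\begin{equation}\label{bound0}
|X_\infty-\Tr(Av)|\le C_1W\xi .
\end{equation}

The term $\Tr(Av)$ stays bounded as $W\to0$, and it can be absorbed in the right-hand side. Indeed, apply Eq.~(\ref{idc}) to the band-diagonal part $v_{\rm d}$ of $v_0$, which commutes with $H_0$:
\begin{equation*}
\|v_{\rm d}\|_2^2-rW\|v_{\rm d}\|_2\le\Tr(v_{\rm d}v)\le2\|v_{\rm d}\|W\xi .
\end{equation*}
So $W\xi$ is bounded below once $rW\le\|v_{\rm d}\|_2/2$, and then
\begin{equation}\label{bound}
|X_\infty|\le C\,W\xi .
\end{equation}
The constant depends only on $H_0$, $g$ and $r$.

Equation~(\ref{bound}) is our main result. \emph{With two channels, the packet returns with relative accuracy $O(W)$ for any $H_0$ and any homogeneous disorder that localizes.} None of the conditions (i)--(iv) is needed. For ordinary short-range disorder, both $\xi$ and the excursion of the CoM are of order $\ell\propto W^{-2}$~\cite{Berezinskii,Beenakker,JGZD}, so the final displacement is a vanishing fraction of the excursion. A part $g'$ of the distribution lying outside $I$, such as a Gaussian tail, adds at most $\|g'\|_2\xi$.

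The physical picture is simple. A localized eigenstate carries no current through any bond. With two channels, its right- and left-moving components must then have proportional envelopes, and launching the packet in one of them does not select one side of the eigenstate.

The same decomposition describes the whole trajectory. Insert it in $X(t)=\Tr[g(Y(t)-Y)]$. The $F$ term drops out, the $A$ term gives $-\Tr[A(v(t)-v)]$, and the $G$ term is the integral of the even function~(\ref{CG}). Uniformly in $t$,
\begin{equation}
X(t)=\frac12\frac{d}{dt}\Tr\big[G(H)(x(t)-x)^2\big]+O(W\xi).
\end{equation}
This extends the relation between the CoM and the spreading rate that Ref.~\cite{Prat} derived from TRI.

\paragraph*{More channels--}
With four or more channels, two functions $F,G$ cannot reproduce all the populations, and the statistics of the disorder matter. We take an uncorrelated Gaussian potential,
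\begin{equation}\label{gauss}
V(x)=W\sum_j\eta_j(x)\Gamma_j ,
\end{equation}
with independent standard normal $\eta_j(x)$ and finitely many fixed Hermitian matrices $\Gamma_j$, normalized by $\sum_j\tr\Gamma_j^2=1$.

Call an energy \emph{nonresonant} if its channels have distinct nonzero velocities, and if different ordered pairs $a\ne b$ have different momentum transfers $k_a-k_b$ modulo $2\pi$. Assume that no band is flat, that bands meet only at isolated momenta, and that almost every energy populated by $g$ is nonresonant. Model~(\ref{model}) meets these assumptions, in its four-channel range too, when $\delta\Omega\neq0$ and $\beta,\gamma$ are small and nonzero~\cite{supple}. Then, for every fixed $g$ and $s>0$,
\begin{equation}\label{odd}
\lim_{W\to0}\ \sup_{|t|\le s/W^2}W^2\,|X(t)+X(-t)|=0 .
\end{equation}
Oddness in time is the property that an exact $PT$ symmetry provides~\cite{NM}. Here it emerges on the scale of the mean free time.

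The proof is given in~\cite{supple} and runs as follows. Complex conjugation in the band basis preserves $H_0$ and the group velocities, but conjugates the scattering amplitudes. At a nonresonant energy, each transition between channels is driven by its own Fourier component of the disorder. We rotate these components one by one to restore the original amplitudes on the energy shell, which leaves the Gaussian distribution unchanged. A transformation of Schrieffer--Wolff type~\cite{SW} then removes the off-shell mismatch up to $o(W^2)$. A related fact is known from the two-channel Berezinskii technique, whose vertices contain only the modulus of the spin overlap~\cite{JCD}.

Suppose now that AL occurs on the scale of the mean free path, $\xi=O(W^{-2})$. The rescaled trajectories $W^2X(s/W^2)$ then have limits along subsequences $W\to0$. Equation~(\ref{odd}) forces each limit to have the form~\cite{supple}
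\begin{equation}\label{limit}
\mathcal X(s)=i\int\sin(\omega s)\,d\nu(\omega),
\end{equation}
with $\nu$ a finite complex measure. Its long-time average is zero, so \emph{the weak-disorder trajectory shows a full QBE for any number of channels.} The limit $W\to0$ is taken first here, as in the Berezinskii technique. A condition that allows the opposite order is given in~\cite{supple}.

\paragraph*{Solvable examples--}
Two models with TRI mark the limits of these results. In both, the hopping $H_0=-2\cos k$ is cut every $L$ sites. The offset of the cuts is uniformly random, which makes the ensemble homogeneous. The system falls into finite pieces, so AL holds and $Y$ does not connect different pieces.

First take $N=1$, and add the sawtooth potential $\alpha(x-x_c)$ to each piece, where $x_c$ is its center. The state $(\ket0+e^{ik_0}\ket1)/\sqrt2$ has
\begin{equation*}
g=1-\tfrac12H_0\cos k_0+\tfrac12v_0\sin k_0 ,
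\end{equation*}
which is of the form~(\ref{dec}). The deleted bonds do not contribute to traces against $Y$, and $x-x_c-Y$ is conserved. Equations~(\ref{ids}) then give $\Tr(v_0Y)=0$ and $\Tr(H_0Y)=-\alpha\Tr[(x-x_c)Y]=-\alpha\xi^2$. Therefore
\begin{equation}
X_\infty=-\tfrac12\,\alpha\,\xi^2\cos k_0 .
\end{equation}
Here $W^2=2/L+\alpha^2(L^2-1)/12$. For $\alpha=L^{-3/2}$, $W$ is of order $L^{-1/2}$ and $\xi$ is of order $L$~\cite{supple}. If $\cos k_0\ne0$, then $|X_\infty|$ is of order $W\xi$, so the power of $W$ in Eq.~(\ref{bound}) cannot be improved.

Next take two identical chains, labeled by $\sigma_z=\pm1$, so that there are four channels. At each cut, delete both bonds and join the upper chain on the left to the lower chain on the right. Each piece is a uniform open chain of $2L$ sites, and all its eigenstates are centered on the junction. Hence $Y=x-x_c$, and
\begin{equation}
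D=\frac L2\sigma_z,\qquad \xi^2=\frac{4L^2-1}{6},\qquad W^2=\frac6L .
\end{equation}
Every packet prepared on the upper chain is displaced by $L/2$, and $X_\infty/\xi\to\sqrt6/4$ while $W\to0$. Thus Eq.~(\ref{bound}) does not extend to four channels without further assumptions.

\paragraph*{Summary.}
In a homogeneous localized lattice system, the final CoM depends on the initial state only through $g(k)$. With statistical $PT$ symmetry, every state with real $g(k)$ returns. Without any position-reversing symmetry, the return (a) is exact for the states~(\ref{exact}) if the disorder is on-site, (b) holds up to $O(W\xi)$ for two channels and arbitrary disorder statistics, and (c) is exact in the weak-disorder limit for any number of nonresonant channels with Gaussian disorder.

As in earlier work, localization itself is an input. Statement (c), and the comparison of (b) with the excursion, use the usual one-dimensional scaling $\xi=O(W^{-2})$, which we have not proved. Resonant multichannel spectra, and general packets in asymmetric systems with $d\ge2$, remain open.

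\section{Supplementary Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S\arabic{equation}}

\subsection{Summary}
This supplement constructs $Y$ and proves Eqs.~(\ref{lip}), (\ref{odd}) and (\ref{limit}). It also checks nonresonance for model~(\ref{model}) and estimates $\xi$ for the sawtooth chain.

\subsection{Trace per site and the operator $Y$}
For covariant operators, homogeneity gives $\overline{\tr B_{0y}B'_{y0}}=\overline{\tr B'_{0,-y}B_{-y,0}}$. Summing over $y$ shows that $\Tr$ is cyclic. It is also positive and finite, with $\Tr1=N$. We use three standard properties of such a trace~\cite{Nelson}. The norms $\|B\|_p=(\Tr|B|^p)^{1/p}$ obey the H\"older inequalities. Bounded operators are dense in the Hilbert space $\mathcal L^2$ defined by $\|\cdot\|_2$. Hermitian elements of $\mathcal L^2$ are self-adjoint.

The map $B\mapsto B(t)$ is a unitary group on $\mathcal L^2$, so $B(t)=\int e^{i\omega t}d\Pi(\omega)B$ with a projection-valued measure $\Pi$. Let $d\mu=\Tr(v\,d\Pi\,v)$. As in Ref.~\cite{BES},
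\begin{equation}
\|x(t)-x\|_2^2=\int\frac{2-2\cos\omega t}{\omega^2}\,d\mu(\omega).
\end{equation}
If this is bounded, $\mu$ has no atom at zero. Averaging over $t$ and using Fatou's lemma gives $\int\omega^{-2}d\mu<\infty$. Hence
\begin{equation}\label{Ydef}
Y=\int\frac{d\Pi(\omega)\,v}{i\omega}
\end{equation}
belongs to $\mathcal L^2$ and satisfies Eq.~(\ref{Y}). It has no component at $\omega=0$. It is therefore orthogonal to all conserved operators, and $Y(t)$ averages to zero in $\mathcal L^2$ over either half of the time axis. In particular, $-Y$ is the time average of $x(t)-x$ and is Hermitian.

Equation~(\ref{lip}) follows from the usual Hoffman--Wielandt argument. Let $P$ and $P_0$ be the spectral measures of $H$ and $H_0$. The measure $d\rho=\Tr[P(dE)P_0(dE')]$ is positive, and
\begin{equation*}
\|F(H)-F(H_0)\|_2^2=\int[F(E)-F(E')]^2d\rho .
\end{equation*}
The claim follows because $\int(E-E')^2d\rho=W^2$.

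\subsection{Emergent symmetry at weak disorder}
We prove Eq.~(\ref{odd}). Localization is not used here. All estimates are uniform in $|t|\le s/W^2$.

\emph{Removing interband terms.}
Let $B(k)$ be bounded and purely interband. Bands meet only at isolated momenta, so for any $\epsilon>0$ there is a bounded $A(k)$ with $\|B-i[H_0,A]\|_2<\epsilon$. Since $i[H,A]$ is a time derivative,
\begin{equation*}
\Big\|\int_0^tB(t')dt'\Big\|_2\le2\|A\|_2+|t|\,(\epsilon+2\|A\|W).
\end{equation*}
As $\epsilon$ is arbitrary, the left side is $o(W^{-2})$. Apply this to the interband part of $v$. Apply it also to that of $g$, after moving the time evolution onto $g$. With $g_{\rm d}$ the band-diagonal part of $g$,
\begin{equation*}
X(t)=\int_0^tc(t')dt'+o(W^{-2}),\quad c(t)=\Tr[g_{\rm d}v_{\rm d}(t)].
\end{equation*}

It remains to show that $c(t)-c(-t)\to0$. This difference is linear in $g_{\rm d}$ and bounded by $2\|g_{\rm d}\|_2\|v_{\rm d}\|_2$. Nonresonant energies form an open set. By approximation and a partition of unity, we may assume that $g_{\rm d}$ is supported strictly inside a small closed interval $I$ around a nonresonant energy $E_0$. Choose a smooth real $f$, supported in the interior of $I$, with $f=1$ on the energies populated by $g_{\rm d}$.

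\emph{Notation.}
Label band states by $\kappa=(n,k)$, with spinors $\chi_\kappa$ chosen analytic near each channel in $I$. For a pair $\kappa,\kappa'$, write $E,E'$ for the energies and $q=k-k'$. Given a bounded vector-valued kernel $\Lambda$, let $\mathcal V[\Lambda]$ be the covariant operator with matrix elements $\hat\eta(q)\cdot\Lambda(\kappa,\kappa')$. The dot is the bilinear sum over $j$. Then
\begin{equation}
V=W\mathcal V[O],\qquad O_j(\kappa,\kappa')=\chi_\kappa^\dagger\Gamma_j\chi_{\kappa'} .
\end{equation}
By Wick's theorem, each moment of $\mathcal V[\Lambda]$ is a finite sum of integrals of bounded functions over copies of the Brillouin zone. So $\|\mathcal V[\Lambda]\|_p$ is finite for all $p<\infty$.

\emph{The partner Hamiltonian.}
For $a\ne b$, the transfer $q_{ab}(E)=k_a-k_b$ has derivative $1/v_a-1/v_b\neq0$. For small $I$, these functions map $I$ diffeomorphically onto disjoint arcs. The arcs avoid $0$ and $\pi$, because $q_{ab}\ne q_{ba}$.

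The on-shell amplitude $O_{ab}(E)$ is analytic. After factoring out a possible zero at $E_0$ and shrinking $I$, it is a real multiple of a smooth unit vector $e(E)$. Take a smooth unitary matrix $M(E)$ whose first column is $e$. Then $MM^{T}e^*=e$. Set $z(q_{ab}(E))=MM^T$ on the arcs lying in $(0,\pi)$. Extend $z$ to a Lipschitz unitary function on $[0,\pi]$ with $z(0)=z(\pi)=1$, and put $z(-q)=z(q)^*$. Define
\begin{equation}
O^\sharp=z(q)\,O^*,\qquad H^\sharp=H_0+W\mathcal V[O^\sharp].
\end{equation}
Both $O$ and $O^\sharp$ are conjugated when $\kappa$ and $\kappa'$ are exchanged, so $H^\sharp$ is Hermitian. Moreover,
\begin{equation}\label{match}
|O^\sharp|=|O|\ \text{ always},\qquad O^\sharp=O\ \text{ if }E=E'\in I .
\end{equation}
The second property includes forward scattering, where $O$ is real and $z=1$.

Let $\Theta$ be complex conjugation in the band basis. The operator $\Theta H^\sharp\Theta$ is the original Hamiltonian with noise $\hat\eta'(q)=z(q)^\dagger\hat\eta(-q)$. A reflection followed by a real orthogonal filter preserves Gaussian white noise. Thus $\Theta H^\sharp\Theta$ has the same distribution as $H$. Since $\Theta$ reverses time and preserves the real diagonal operators $g_{\rm d}$ and $v_{\rm d}$,
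\begin{equation}\label{csharp}
\Tr\big[g_{\rm d}\,e^{iH^\sharp t}v_{\rm d}\,e^{-iH^\sharp t}\big]=c(-t).
\end{equation}

\emph{Comparing the two evolutions.}
Consider the kernel
\begin{equation}
m(\kappa,\kappa')=\frac{f(E)\,O-f(E')\,O^\sharp}{E-E'} .
\end{equation}
We claim that it is bounded. Write the numerator as $[f(E)-f(E')]O^\sharp+f(E)(O-O^\sharp)$. The first term is $O(|E-E'|)$. In the second, $E$ lies in the support of $f$. If $E'\notin I$, then $|E-E'|$ is bounded below. If $E'\in I$, then $\kappa'$ is within $O(|E-E'|)$ of a channel of energy $E$, where the Lipschitz function $O-O^\sharp$ vanishes. This proves the claim.

Set $S=f(H_0)+W\mathcal V[m]+W^2S_2$, with a bounded covariant $S_2$ to be chosen. The terms of first order in $W$ cancel by the definition of $m$, leaving
\begin{equation}\label{inter}
\begin{split}
H^\sharp S-SH={}&W^2\big([H_0,S_2]+Q\big)\\
&+W^3\big(\mathcal V[O^\sharp]S_2-S_2\mathcal V[O]\big),
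\end{split}
\end{equation}
where $Q=\mathcal V[O^\sharp]\mathcal V[m]-\mathcal V[m]\mathcal V[O]\in\mathcal L^2$.

We next show that $Q$ has no weight at $E=E'$. Its mean $\overline Q$ is translation invariant. The band-diagonal element of $\overline Q$ at $\kappa$ is the integral over $\kappa'$ of
\begin{equation}
\begin{split}
&O^\sharp(\kappa,\kappa')\cdot m(\kappa',\kappa)-m(\kappa,\kappa')\cdot O(\kappa',\kappa)\\
&\qquad=f(E)\,\frac{|O^\sharp|^2-|O|^2}{E-E'}=0,
\end{split}
\end{equation}
by Eq.~(\ref{match}). The interband elements of $\overline Q$ have $E\ne E'$ for almost every $k$. For the fluctuating part, $\|Q-\overline Q\|_2^2$ contains only the Wick pairings that connect $Q$ to $Q^\dagger$. They give a bounded density with respect to $dk\,dk'$. As no band is flat, the set $E=E'$ has measure zero.

Hence $Q$ is orthogonal to the kernel of the bounded self-adjoint map $[H_0,\cdot\,]$ on $\mathcal L^2$, and lies in the closure of its range. For any $\epsilon>0$, we can therefore choose a bounded $S_2$, independent of $W$, with $\|[H_0,S_2]+Q\|_2<\epsilon$. Equation~(\ref{inter}) and Duhamel's formula give
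\begin{equation}
\|e^{-iH^\sharp t}S-Se^{-iHt}\|_2\le s\,(\epsilon+C_\epsilon W).
\end{equation}
Replacing $S$ by $f(H_0)$ costs $O(W)$. By Eq.~(\ref{lip}), commuting $f(H_0)$ with $e^{-iHt}$ costs at most $2W\Lip f$. Letting $W\to0$ and then $\epsilon\to0$, we find
\begin{equation}
\big\|(e^{-iH^\sharp t}-e^{-iHt})f(H_0)\big\|_2\to0 .
\end{equation}
Since $g_{\rm d}=f(H_0)g_{\rm d}f(H_0)$, the left side of Eq.~(\ref{csharp}) equals $c(t)+o(1)$. This completes the proof of Eq.~(\ref{odd}).

\subsection{Return of the limiting trajectory}
Define the complex measures $\nu_W(\Delta)=W^2\Tr[g\,\Pi(W^2\Delta)Y]$. Then
\begin{equation}
W^2X(s/W^2)=\int(e^{i\omega s}-1)\,d\nu_W(\omega).
\end{equation}
The total variation of $\nu_W$ is at most $\|g\|_2W^2\xi$, which is bounded by assumption. By Eq.~(\ref{Ydef}), its variation on $|\omega|>\omega_0$ is at most $\|g\|_2\|v\|_2/\omega_0$. By Prokhorov's theorem, every sequence $W\to0$ has a subsequence along which $\nu_W$ converges weakly to a finite measure $\nu$. The trajectories then converge to $\int(e^{i\omega s}-1)d\nu$.

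This limit is odd by Eq.~(\ref{odd}), so it equals its odd part, Eq.~(\ref{limit}). Its average over $[0,s]$ is
\begin{equation*}
i\int\frac{1-\cos\omega s}{\omega s}\,d\nu(\omega),
\end{equation*}
which tends to zero as $s\to\infty$ by dominated convergence.

The limits can be taken in the opposite order if the spreading has no second, longer time scale, in the sense that
\begin{equation}
\lim_{\epsilon\to0}\ \limsup_{W\to0}\ W^2\big\|\Pi(|\omega|<\epsilon W^2)\,Y\big\|_2=0 .
\end{equation}
In that case $\nu(\{0\})=0$. Then $W^2X_\infty=-\nu_W(\mathbb R)$ tends to $-\nu(\mathbb R\setminus\{0\})$, which is the vanishing long-time average of $\mathcal X$. This holds along every such subsequence, so $X_\infty=o(W^{-2})$.

\subsection{Nonresonance in the spin-orbit model}
Take $J>0$ and $\delta\Omega\ne0$. The bands of model~(\ref{model}) are $-2J\cos k\pm\mathcal B(k)$, where
\begin{equation*}
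\mathcal B^2=\Omega^2/4+\beta^2\cos^2k+(\gamma\sin k+\delta/2)^2 ,
\end{equation*}
and they never meet. For small $\beta$ and $\gamma$, each has one minimum and one maximum, both quadratic. In a two-channel range, $k_+-k_-$ is strictly monotonic, so resonances are isolated.

In the four-channel range, let $k_1,k_2$ belong to the lower band and $k_3,k_4$ to the upper band. By analyticity, a resonance either occurs at isolated energies or holds throughout the range. In the latter case $\sum_an_ak_a(E)$ is constant, with $(n_a)$ proportional to a permutation of $(1,-1,0,0)$, $(2,-1,-1,0)$ or $(1,1,-1,-1)$. The first pattern includes the case of equal velocities.

At the lower end of the range, only $dk_3/dE$ and $dk_4/dE$ diverge, with opposite leading terms. This forces $n_3=n_4$. The upper end forces $n_1=n_2$. The only remaining resonance is $k_1+k_2=k_3+k_4$ modulo $2\pi$.

At $\gamma=0$ both sides vanish. To first order in $\gamma$, the channels of the band $\pm$ move by $\mp\gamma\delta\sin k_a/(2\mathcal Bv_a)$, and $\sin k_a/v_a>0$. The two sums move in opposite directions. The relation therefore does not hold identically for small $\gamma\ne0$.

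\subsection{Localization length of the sawtooth chain}
For this chain, $\xi^2$ is the mean position variance of the $L$ eigenstates of a piece, so $\xi\le L$. The potential shifts each level by at most $\alpha L/2$, which tends to zero. A fixed positive fraction of the levels thus has $|E|\le1/2$. Their real eigenfunctions obey $\phi_{j+1}+\phi_{j-1}=e_j\phi_j$, where $e_j=\alpha(j-x_c)-E$ and $|e_j|\le1$ for large $L$.

The quantity $K_j=\phi_j^2+\phi_{j+1}^2-e_j\phi_j\phi_{j+1}$ lies between $1/2$ and $3/2$ times $\phi_j^2+\phi_{j+1}^2$. The recursion gives
\begin{equation*}
|K_j-K_{j-1}|=\alpha|\phi_{j-1}\phi_j|\le\alpha K_{j-1}.
\end{equation*}
Since $\alpha L\to0$, the density $\phi_j^2+\phi_{j+1}^2$ is uniform along the piece up to a bounded factor. Each of these states has variance of order $L^2$, and $\xi$ is of order $L$.

\end{document}
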